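\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\eps}{\epsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ii}{\mathbf{i}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\inl}{in}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\cost}{cost}

\title{Sparse interpolation with time-varying frequencies and no gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of a signal $\sum_{j=1}^k a_j(t)e^{\ii\phi_j(t)}$ from samples with adversarial $\ell_2$ noise. The amplitudes and phases are unknown analytic functions. The instantaneous frequencies $\phi_j'$ may sweep a band of width $F$, come arbitrarily close, and cross. Sparse Fourier algorithms need constant frequencies, and their cost on such signals is polynomial in $F$. We give an algorithm whose sample complexity and running time are polynomial in $k$, $1/\eps$, and the \emph{logarithms} of the bandwidth and the precision. For polynomial phases it is also polynomial in the degree. It increases the noise by a factor $1+\eps$, outside an $\eps$ fraction of the interval. We prove that no algorithm with polynomially many samples can avoid such an exceptional set.

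As a by-product, we fit real polynomials to noisy queries in polynomial time when almost all values are adversarial outliers.
\end{abstract}

\section{Introduction}

Suppose we may sample $x(t)=x^*(t)+g(t)$ at times of our choice in $[0,1]$, where $x^*$ has a short description and $g$ is an arbitrary square integrable function. Write
\[
\|y\|^2=\int_0^1|y(t)|^2\,\mathrm dt .
\]
We want an estimate of $x^*$ whose error is comparable to $\|g\|$, from far fewer samples than the bandwidth $F$ of $x^*$.

Chen, Kane, Price and Song~\cite{CKPS16} achieved this for every sum of $k$ pure tones, in time polynomial in $k$ and $\log F$. They need no gap between the frequencies, because a signal can be estimated even when its components cannot be identified. Later work has lowered the exponent of $k$.

These results assume that the frequencies do not move. In speech, radar echoes and gravitational waves they do, and the usual model is
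\begin{equation}\label{eq:model}
x^*(t)=\sum_{j=1}^k a_j(t)\,e^{\ii\phi_j(t)},
\end{equation}
with smooth complex amplitudes $a_j$ and real phases $\phi_j$. Such a signal is far from Fourier-sparse. The single chirp $e^{\ii Ft^2/2}$ spreads its energy over the whole band, and it takes about $\sqrt F$ windows to cut it into pieces that look like tones. Yet \eqref{eq:model} has few parameters. Is it the number of components that makes interpolation in time polylogarithmic in $F$ possible, or do they have to be tones?

We show that the number of components is enough. Call \eqref{eq:model} a \emph{$(k,r,F)$-signal} if all $a_j$ and $\phi_j$ are polynomials of degree at most $r$, with $|a_j|\le1$ and $|\phi_j'|\le F$ on $[0,1]$.

\begin{theorem}\label{thm:main}
Let $x=x^*+g$, where $x^*$ is a $(k,r,F)$-signal, and let $\eps,\delta\in(0,1)$. With
\[
\poly\bigl(k,\;r,\;\log F,\;\log(1/\delta),\;1/\eps\bigr)
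\]
samples and time, we can output $\wt x$ such that, with probability at least $1-\eps$, there is a set $\mathcal G\subseteq[0,1]$ of measure at least $1-\eps$ with
\[
\|(\wt x-x^*)\mathbf 1_{\mathcal G}\|\le(1+\eps)\|g\|+\delta .
\]
The output is explicit: on each of polynomially many intervals, it is a sum of polynomially many terms with polynomial amplitude and phase.
\end{theorem}

Nothing is assumed about separation, crossings, cancellation or the relative sizes of the components. Since the dependence on the degree is polynomial, we can take $r$ of order $\log F$ and cover all analytic frequency laws.

\begin{corollary}\label{cor:analytic}
Theorem~\ref{thm:main} also holds if the $a_j$ and $\phi_j'$ are arbitrary functions that are analytic, and bounded by $1$ and $F$ respectively, within complex distance $1/r$ of $[0,1]$. In either setting, given $V\ge\max_{[0,1]}|x^*|$, the same resources give $\|\wt x-x^*\|\le(1+\eps)\|g\|+\delta+\eps V$ on the whole interval.
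\end{corollary}

For tones, \cite{CKPS16} needs no exceptional set. With moving frequencies it is necessary, even if the noise may grow by a huge factor.

\begin{theorem}\label{thm:lower}
Let $r$ be large and let $k=2^m$ with $1\le m\le r^{1/3}$. There is $F=e^{O(r^2)}$ such that any algorithm achieving $\|\wt x-x^*\|\le e^{\sqrt r/4}\|g\|+e^{-\sqrt r/4}$ with probability $2/3$, for all $(k,r,F)$-signals and all $g$, takes $\Omega(k^{(\log_2r)/4})$ samples.
\end{theorem}

The main step behind Theorem~\ref{thm:main} is to find a polynomial curve among many outliers. This gives a result on polynomial fitting.

\begin{theorem}\label{thm:fit}
Let $P$ be a real polynomial of degree at most $r$ with $|P|\le F$ on $[0,1]$. Let $f:[0,1]\to\mathbb R$ be measurable, and put $S_0=\{t:|f(t)-P(t)|\le1\}$. With $\poly(r,\log F,1/\eps)$ time and queries to $f$, we can output a list of polynomials such that the following holds with probability $0.9$. For all $t\in S_0$ outside a set of measure $\eps$, some listed $Q$ has $|Q(t)-P(t)|\le2$.
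\end{theorem}

The exponents in our bounds are very large absolute constants, so for pure tones the earlier algorithms remain better. Our $\delta$ is relative to the amplitude bound, whereas in \cite{CKPS16} it is relative to $\|x^*\|$. The algorithm does not identify $\mathcal G$. We leave open whether the exceptional set can be removed when the degree is a constant.

\subsection{Related work}

\paragraph{Sparse Fourier transforms.}
Large Fourier coefficients can be found in time polylogarithmic in the bandwidth~\cite{KM93,GGIMS02,AGS03,HIKP12}. Price and Song~\cite{PS15} treated separated frequencies off the grid, and \cite{CKPS16} removed the separation. Song, Sun, Weinstein and Zhang~\cite{SSWZ23} reduced the sample complexity to $\wt O(k^4)$, and recent work lowers the exponent further~\cite{CCSW26a,CCSW26b,Z26}. In all of these the spectrum does not change with time.

\paragraph{Time-varying frequencies.}
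Polynomial phases are classically estimated by repeated phase differencing~\cite{PF95,BSG98}. Chirplet path pursuit~\cite{CCH08} detects a chirp in Gaussian noise. Synchrosqueezing~\cite{DLW11} recovers the components of \eqref{eq:model} when their instantaneous frequencies stay separated. These methods work from the fully sampled signal. We know of no earlier algorithm for \eqref{eq:model} that tolerates adversarial noise, needs no separation, and runs in time $\poly(k,\log F)$.

\paragraph{Higher-order Goldreich--Levin.}
Over $\mathbb F_2^n$, a quadratic phase that correlates with a given function can be found from queries~\cite{TW14,BC25}. Theorem~\ref{thm:freq} below plays that role on a real interval, for all degrees. Its proof uses analyticity in place of additive combinatorics.

\paragraph{Polynomial fitting.}
Arora and Khot~\cite{AK03} studied a noisy real version of Sudan's list decoding problem~\cite{S97}, and showed that exponentially many different polynomials can fit the same data. This is why Theorem~\ref{thm:fit} lets $Q$ depend on $t$. The algorithms of \cite{GZ16,KKP17} recover $P$ itself, from random samples, when the outliers are randomly placed and in the minority. We use queries and allow an adversarial majority.

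\subsection{Our techniques}

Hashing frequencies into bins relies on shift invariance, which chirps lack. Phase differencing multiplies $2^{r-1}$ copies of the signal, which is too costly. We use neither directly on $x$.

\paragraph{From signals to curves.}
Suppose we know $\phi_j'$ to within $W$. After demodulation, this component looks like a tone on windows of length about $W^{-1/2}$. An ordinary sparse Fourier transform on such a window returns a few frequencies, and one of them may be within about $\sqrt W$ of $\phi_j'$. So we must fit a polynomial to values of which only an inverse polynomial fraction is correct.

\paragraph{Curve fitting.}
A function bounded on a large complex disc is almost constant on a short interval, so a few bits of it can be guessed. To learn more, we learn $b$ bits on the interval and then $b$ further bits on fifty much shorter subintervals. Analytic continuation from those subintervals gives $1.5b$ bits on the whole interval. This recursion has depth $O(\log\log F)$, so it can afford only a constant factor per level. Useful subintervals may be rare, but then correct values are denser in them, and the recursive calls are cheaper.

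\paragraph{Frequency recovery.}
One fit improves $W$ to $W^{0.95}$, so there are $O(\log\log F)$ levels. Each level must pass to a shorter interval. Shrinking by a fixed polynomial factor every time would cost $k^{O(\log\log F)}$. We shrink instead by $\poly(1/\alpha)$, where $\alpha$ is the fraction of the energy near the true curve that lies much nearer to it. A potential function shows that these fractions telescope.

\paragraph{Signal recovery.}
We alternate least squares with frequency recovery on the residual, as in matching pursuit~\cite{MZ93}. From \cite{CKPS16} we take the idea of representing a cluster as one oscillation times a polynomial, and their bound on the maximum of a Fourier-sparse signal. That bound becomes usable because, on most short intervals, all frequency differences are nearly constant.

\subsection{Organization}
Section~\ref{sec:sketch} outlines the proof and Section~\ref{sec:pre} collects tools. Section~\ref{sec:curve} gives the curve fitting algorithm. Section~\ref{sec:freq} uses it for frequency recovery and proves Theorem~\ref{thm:fit}. Section~\ref{sec:growth} bounds signals on short intervals. Section~\ref{sec:signal} proves Theorem~\ref{thm:main} and Corollary~\ref{cor:analytic}, and Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}.

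\section{Proof Sketch}\label{sec:sketch}

A \emph{curve} is a real polynomial of degree at most $r$. If $\ell\le1$ is a power of two, $\Av_\ell y$ replaces $y$ by its mean on each dyadic interval of length $\ell$. Our main tool finds part of any frequency law that is visible in a bounded function.

\begin{theorem}[Frequency recovery]\label{thm:freq}
There are an absolute constant $C_*$ and an algorithm \textsc{FindCurve} as follows. It is given $r$, $F$, a number $N\ge\max(C_*,r+\log F)$, a power of two $\ell\le N^{-C_*}$, and query access to $y:[0,1]\to\mathbb C$ with $|y|\le1$. It outputs a curve $\psi$ in time $N^{O(1)}$.

Let $\phi$ be real, with $\omega=\phi'$ a curve bounded by $F$ on $[0,1]$. Let $S$ be a union of dyadic intervals of length $\ell$ such that
\[
\int_S|\Av_\ell(ye^{-\ii\phi})|^2\ge1/N .
\]
Then with probability at least $N^{-C_*}$ there is a dyadic interval $I$ with $|I\cap S|\ge N^{-C_*}$ on which $|\psi-\omega|\le N^{C_*}/\ell$.
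\end{theorem}

The algorithm is not told $\phi$ or $S$. The length of $I$ and the success probability do not degrade as $\ell$ shrinks, and we rely on this.

To prove Theorem~\ref{thm:main}, cut $[0,1]$ into very short cells. In each round, fit $x$ on every cell using bands around the curves found so far. Rescale the residual on each cell, remove its largest values, and run \textsc{FindCurve}. On most cells where the fit is poor, some component outside the bands is either about to enter one, because we widen the bands every round, or is visible in the residual. In both cases we capture that component on an inverse polynomial fraction of the cells, with inverse polynomial probability. There are only $k$ components, so in most rounds the fit is good on most cells.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation}
We count arithmetic operations on real numbers, and allow elementary functions and uniform random reals at unit cost. We assume $r\ge1$ and $F\ge2$. Logarithms are natural. Every procedure is stopped if it exceeds its time bound. For an interval $I$ with center $c$, let
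\[
D(I,\rho)=\{z\in\mathbb C:|z-c|\le\rho|I|\},\qquad D(I)=D(I,1).
\]
If $J\subseteq I$ and $|J|\le|I|/(2\rho)$, then $D(J,\rho)\subseteq D(I)$.

\subsection{Known facts}

\begin{fact}[Capacity and the Bernstein--Walsh inequality~\cite{R95}]\label{fact:cap}
Let $E\subset\mathbb R$ be compact. Its logarithmic capacity satisfies $\log\capa E\ge\iint\log|s-t|\,\mathrm d\mu(s)\mathrm d\mu(t)$ for every probability measure $\mu$ on $E$. If $\capa E>0$, every polynomial $p$ of degree at most $m$ satisfies
\[
|p(z)|\le\max_E|p|\cdot\Bigl(\max_{t\in E}|z-t|\big/\capa E\Bigr)^m\qquad(z\in\mathbb C).
\]
\end{fact}
As $\capa[0,1]=1/4$, a polynomial of degree at most $r$ bounded by $1$ on $[0,1]$ is bounded by $6^r$ on $D([0,1])$.

\begin{fact}[{\cite[Lemma 5.1]{CKPS16}}]\label{fact:ckps}
A sum $q$ of $n$ tones with real frequencies satisfies $\max|q|^2\le O(n^5)\int|q|^2$ on any interval of length one.
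\end{fact}
By taking limits, this also holds for $q(s)=\sum_jp_j(s)e^{\ii\xi_js}$ with real $\xi_j$ and $\sum_j(1+\deg p_j)\le n$.

\begin{fact}[\cite{GGIMS02,AGS03}]\label{fact:sft}
Let $v:\mathbb Z_M\to\mathbb C$ satisfy $|v|\le1$, and let $\wh v(b)=\frac1M\sum_av(a)e^{-2\pi\ii ab/M}$. With $\poly(\log M,1/\theta)$ queries and time, and with probability $1-\theta$, one can output a sparse vector that is within $\theta$ of $\wh v$ in every coordinate.
\end{fact}

\subsection{Tools for polynomials}

The first lemma is a form of the classical two-constants theorem.

\begin{lemma}\label{lem:extend}
Let $\rho\ge2$ and $0<w\le W$. Suppose a polynomial $e$ has $|e|\le W$ on $D(I,\rho)$, and $|e|\le w$ on a compact set $E\subseteq I$ with $\capa E\ge2\rho^{-0.1}|I|$. Then $|e|\le5w^{0.9}W^{0.1}$ on $D(I)$.
\end{lemma}
\begin{proof}
Let $p$ be the Taylor polynomial of $e$ at the center of $I$, of degree $m=\lfloor\log_\rho(W/w)\rfloor$. Cauchy's estimates give $|e-p|\le2W\rho^{-m-1}\le2w$ on $D(I)$. By Fact~\ref{fact:cap}, $|p|\le3w\rho^{0.1m}\le3w(W/w)^{0.1}$ there.
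\end{proof}

A probability measure $\mu$ on a dyadic interval $I$ is \emph{$K$-spread} if $\mu(J)\le K\sqrt{|J|/|I|}$ for all dyadic $J\subseteq I$. This is a Frostman condition.

\begin{lemma}\label{lem:spread}
Let $\mu$ be $K$-spread on $I\subseteq[0,1]$.
\begin{enumerate}
\item[(a)] A compact set that supports $\mu$ has capacity at least $|I|/(200K^2)$.
\item[(b)] Draw $n$ independent points from $\mu$, and take the dyadic intervals of length $h\le|I|$ containing them. With probability at least $1/2$, their union has capacity at least $|I|(200K^2)^{-2}(h/5)^{2/n}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We measure energy with the nonnegative kernel $\log(|I|/|s-t|)$. Covering by three dyadic intervals gives $\mu\{t:|s-t|\le u|I|\}\le5K\sqrt u$. So the energy of $\mu$ is at most $\int_0^\infty\min(1,5Ke^{-v/2})\,\mathrm dv\le\log(200K^2)$, which gives (a).

For (b), average the uniform measures on the $n$ intervals. The diagonal terms contribute at most $\frac1n\log(5/h)$ to the energy. The other terms contribute at most $\log(200K^2)$ in expectation, since $\mu$ remains $K$-spread when made uniform within each interval of length $h$. Apply Markov's inequality.
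\end{proof}

\begin{lemma}\label{lem:flat}
Let $\deg p\le r$, $R\ge1$ and $0<\eta\le1$. Among the dyadic intervals $J$ of any one length, all but at most $5r^2R/\eta$ satisfy $|p(z)-p(c)|\le\eta|p(c)|$ on $D(J,R)$, where $c$ is the center of $J$.
\end{lemma}
\begin{proof}
Assume $p\ne0$. If no root is within $2rR|J|/\eta$ of $c$, then $|p(z)/p(c)-1|\le(1+\frac\eta{2r})^r-1\le\eta$. Each root excludes at most $4rR/\eta+1$ intervals.
\end{proof}

\section{Robust Curve Fitting Algorithm}\label{sec:curve}

Fix an unknown curve $\omega$ and a known tolerance $\sigma>0$. A \emph{source} is a randomized procedure that takes a time $t$ and returns a real number $\xi$ or nothing. Calls are independent and have unit cost in this section. An output is an \emph{inlier} if $|\xi-\omega(t)|\le\sigma$. For a set of times $A$, define its output mass and its inlier mass by
\[
\out(A)=\int_A\Pr[\text{output at }t]\,\mathrm dt,\qquad\inl(A)=\int_A\Pr[\text{inlier at }t]\,\mathrm dt .
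\]
A list of curves \emph{$w$-covers} $t$ if $|\psi(t)-\omega(t)|\le w$ for some $\psi$ in the list. This section proves the following.

\begin{lemma}\label{lem:local}
For $0<\theta<1$ and $s\ge2$ there is $\rho=\poly(r,s,1/\theta)$ with the following property. Suppose we are given a dyadic interval $I$, a number $W$ with $3\rho\le W/\sigma\le e^s$, and a curve within $W$ of $\omega$ on $D(I,2\rho)$. In time $\poly(\rho)$ we can output a list that, with probability $0.9$, $W^{2/3}(3\sigma)^{1/3}$-covers all of $I$ except a set of inlier mass at most $\theta|I|$.
\end{lemma}

\subsection{Pruning and stitching}

\begin{lemma}[\textsc{Prune}]\label{lem:prune}
Given $I$, a list $\mathcal L$ of curves, $w\ge\sigma$ and $\beta\in(0,1)$, we can select at most $2/\beta$ of the curves in time $\poly(|\mathcal L|,r,1/\beta)$, so that the following hold with probability $0.99$. At most $1+2\out(I)/(\beta|I|)$ curves are selected. If some curve of $\mathcal L$ is within $w$ of $\omega$ on $I$, the selection $3w$-covers all of $I$ except a set of inlier mass at most $\beta|I|$.
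\end{lemma}
\begin{proof}
Call the source at $n=O(\beta^{-3}\log(2+|\mathcal L|))$ uniform times in $I$. Say that $\psi$ explains an output $(t,\xi)$ if $|\xi-\psi(t)|\le2w$. While some curve explains at least $\beta n/2$ outputs not yet explained, select it.

A curve within $w$ of $\omega$ explains all inliers, so fewer than $\beta n/2$ inliers remain unexplained. The time of an explained inlier is $3w$-covered. By Hoeffding's inequality, with probability $0.99$, the frequency of inliers at uncovered times is within $\beta/2$ of its expectation for each of the at most $(1+|\mathcal L|)^{2/\beta}$ possible selections, and so is the frequency of outputs. Both claims follow.
\end{proof}

Let $\|\cdot\|_D$ be the root mean square on the boundary of a disc $D$. Procedure \textsc{Stitch} takes an interval $I$, numbers $\rho\ge2$ and $w\le W$, a base curve $\psi_0$, and pairs $(J_a,\psi_a)$ with $J_a\subseteq I$ for $a=1,\dots,n$. It minimizes
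\[
\frac{\|\psi-\psi_0\|^2_{D(I,2\rho)}}{W^2}+\frac1n\sum_{a=1}^n\frac{\|\psi-\psi_a\|^2_{D(J_a)}}{w^2}
\]
over curves $\psi$, which is a least squares problem. It returns the minimizer if the minimum is at most $2$, and nothing otherwise.

\begin{lemma}[\textsc{Stitch}]\label{lem:stitch}
Suppose $|\psi_0-\omega|\le W$ on $D(I,2\rho)$. Any returned curve is within $3W$ of $\omega$ on $D(I,\rho)$. If also $|\psi_a-\omega|\le w$ on $D(J_a)$ for all $a\ge1$, and $\capa(\bigcup_aJ_a)\ge2\rho^{-0.1}|I|$, then a curve is returned, and it is within $15\sqrt n\,w^{0.9}W^{0.1}$ of $\omega$ on $D(I)$.
\end{lemma}
\begin{proof}
By Cauchy--Schwarz on Taylor coefficients, $|e|\le\frac2{\sqrt3}\|e\|_D$ on the concentric disc of half the radius. Since $\frac2{\sqrt3}(1+\sqrt2)\le3$, the first claim follows. Under the further assumptions $\omega$ has objective value at most $2$, so a curve $\psi$ is returned. In the same way, $|\psi-\omega|\le3\sqrt n\,w$ on each $J_a$. Apply Lemma~\ref{lem:extend}.
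\end{proof}

\subsection{The recursion}

Set $\beta=(\theta/(200s^4))^2$. Let $\rho$ be the least power of two above $(10r/\beta)^{50}$, and let $\Gamma_0=\sqrt\rho$ and $\Gamma_d=\Gamma_{d-1}^{3/2}$.

An interval $J$ is \emph{tame} for a list $\mathcal L$ if, for each $\psi\in\mathcal L$, the function $|\psi-\omega|$ varies by a factor at most $2$ on $D(J,2\rho)$. By Lemma~\ref{lem:flat} with $\eta=1/3$,
\begin{equation}\label{eq:tame}
\text{at most }30r^2\rho|\mathcal L|\text{ dyadic intervals of each length are not tame.}
\end{equation}
The \emph{children} of an interval are its $\rho^2$ equal parts. If $|\mathcal L|\le4/\beta$, all but a $\beta$ fraction of the children are tame.

Procedure $\textsc{Refine}_d(I,\mathcal L_0,W,\tau)$ forms a list of candidates, and returns the result of \textsc{Prune} on it with parameters $W/(3\Gamma_d)$ and $\beta$. For $d=0$, the candidates are $\psi_0+aW/\rho$ for $\psi_0\in\mathcal L_0$ and integers $|a|\le\rho$. For $d\ge1$, write $\Gamma=\Gamma_{d-1}$ and form them as follows.
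\begin{enumerate}
\item Let $\mathcal L_1$ be the union of two runs of $\textsc{Refine}_{d-1}(I,\mathcal L_0,W,\tau)$.
\item For each $i\ge0$ with $\tau_i:=2^i\tau/4\le1$, make $1000\cdot4^i$ trials. A trial picks a uniform child $J$ of $I$ and runs $\textsc{Refine}_{d-1}(J,\mathcal L_1,2W/\Gamma,\tau_i)$. It records all pairs $(J',\psi)$ with $J'$ a child of $J$ and $\psi$ a returned curve.
\item Run \textsc{Stitch} with $I,\rho,W$ and $w=4W/\Gamma^2$, for every base curve in $\mathcal L_0$ and every $50$ recorded pairs. The results are the candidates.
\end{enumerate}

\begin{claim}\label{cla:refine}
Suppose that some curve of $\mathcal L_0$ is within $W$ of $\omega$ on $D(I,2\rho)$, and that
\[
\inl(I)\ge\tau|I|,\qquad\tau\ge200\cdot4^d\sqrt\beta,\qquad W\ge3\sigma\Gamma_d^2 .
\]
Then with probability $0.9$ the output $(W/\Gamma_d)$-covers all of $I$ except a set of inlier mass at most $\beta|I|$.
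\end{claim}
\begin{proof}
By Lemma~\ref{lem:prune}, it is enough to produce, with probability $0.98$, a candidate within $W/(3\Gamma_d)$ of $\omega$ on $I$. Let $\psi_0$ be the promised curve. For $d=0$, Cauchy's estimates show that $\omega-\psi_0$ is within $W/\rho$ of its central value on $I$. So a candidate is within $2W/\rho$ of $\omega$.

Let $d\ge1$. The two numerical conditions pass to all recursive calls, since $\tau_i\ge\tau/4$ and $\Gamma_d^2=\Gamma^3$. With probability $0.99$, the list $\mathcal L_1$ $(W/\Gamma)$-covers all but $\beta|I|$ of the inlier mass. Call a child $J$ usable if it is tame for $\mathcal L_1$ and contains a covered time. Then some curve of $\mathcal L_1$ is within $2W/\Gamma$ of $\omega$ on $D(J,2\rho)$.

Let $X=\inl(J)/|J|$ if the uniform child $J$ is usable, and $X=0$ otherwise. Then $\mathbb EX\ge\tau-2\beta\ge\tau/2$. There is an $i$ with $\Pr[X\ge\tau_i]\ge4^{-i}/4$, because otherwise
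\[
\mathbb EX<\tau_0+\sum_{i\ge0}\tau_{i+1}4^{-i}/4=\tau/2 .
\]
For this $i$ we have $\tau_i\le1$, so $4^{-i}/4\ge\tau^2/64\ge625\beta$.

Call a trial with this index a success if $X\ge\tau_i$, its recursive call succeeds, and $J$ is at distance at least $\beta|I|$ from the earlier successes. Until there are $50$ successes, the last condition excludes at most a $150\beta$ fraction of the children. So each trial is a success with conditional probability at least $4^{-i}/8$, and we get $50$ successes with probability $0.99$.

In a success, the returned list $(2W/\Gamma^2)$-covers more than a $\beta$ fraction of $J$. Some tame child $J'$ of $J$ therefore contains a covered time. This gives a recorded pair with $|\psi-\omega|\le w$ on $D(J')$. Averaging the uniform measures on the $50$ intervals $J'$ shows that their union has capacity at least $\beta(5\rho^4)^{-1/50}|I|\ge2\rho^{-0.1}|I|$. By Lemma~\ref{lem:stitch}, some candidate has error at most $60\sqrt{50}\,W/\Gamma^{1.8}\le W/(3\Gamma^{1.5})$.
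\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Take the largest $d$ with $3\sigma\Gamma_d^2\le W$. Then $\Gamma_d^3>W/(3\sigma)$. Also $1.5^d\le s$, so $4^d\le s^4$. Run $\textsc{Refine}_d$ on the given curve with $\tau=\theta$. If $\inl(I)<\theta|I|$ there is nothing to prove, and otherwise Claim~\ref{cla:refine} applies.

The number of calls satisfies
\[
T_d(\tau)\le1+2T_{d-1}(\tau)+\sum_i1000\cdot4^i\,T_{d-1}(2^i\tau/4).
\]
By induction $T_d(\tau)\le(2\cdot10^5)^d\tau^{-3}$, which is $\poly(s/\theta)$ at the root. Every input list has at most $4/\beta$ curves, so each call does $\poly(\rho)$ work of its own.
\end{proof}

\section{Frequency Recovery}\label{sec:freq}

\subsection{Overview and parameters}

We now prove Theorem~\ref{thm:freq}. Put
\[
U_0=6^rF,\qquad U_{j+1}=U_j^{0.95},\qquad W_j=U_j/\ell .
\]
At level $j$ we hold an interval $I$ and a curve within $W_j$ of $\omega$ on $D(I)$. At level $0$ these are $[0,1]$ and the zero curve.

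Large absolute constants $\lambda_0,C_0,C_1,C_2,C_*$ are chosen in this order. Let $\theta=N^{-C_1-1}$, and let $\rho$ be given by Lemma~\ref{lem:local} for this $\theta$ and $s=3N$. Let $h_0$ be the largest power of two below $\min(N^{-400C_1},\theta/(4\rho))$. A \emph{piece} is a dyadic interval of length $h_0$. We have $\ell\le h_0$ by the choice of $C_*$. We stop at the first level $j_{\max}$ with $U_{j_{\max}}\le N^{C_2}$. Since $\log U_0\le2N$, we have $j_{\max}=O(\log N)$, with a constant that does not depend on $C_1$ or $C_2$.

For every $j\ge0$, let $\ell_j$ be the largest power of two that is at most $\theta^2/W_j$. Define the measures
\[
u_j(A)=\int_A\Bigl(\theta+|\Av_{\ell_j}(ye^{-\ii\phi})|^2\Bigr),\qquad
\nu(A)=\int_{A\cap S}|\Av_\ell(ye^{-\ii\phi})|^2 .
\]
Thus $u_j$ is essentially the energy of $y$ in a band of width $1/\ell_j$ around $\omega$. If $A$ is a union of pieces, Jensen's inequality gives
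\begin{equation}\label{eq:mono}
2|A|\ge u_j(A)\ge u_{j+1}(A)\ge\nu(A),\qquad|A|\ge\nu(A).
\end{equation}

\subsection{A source from the signal}

\begin{lemma}\label{lem:source}
Let $j<j_{\max}$, let $I$ be dyadic with $|I|\ge h_0$, and let $\psi_0$ be a known curve within $W_j$ of $\omega$ on $D(I)$.
\begin{enumerate}
\item[(a)] In time $N^{O(1)}$, with probability $0.99$, we can compute $\wh u(J)\in[u_j(J),2u_j(J)]$ for all pieces $J\subseteq I$.
\item[(b)] There is a source with tolerance $\sigma=U_j^{0.6}/(3\ell)$ and time $N^{O(1)}$ per call, such that every union of pieces $A\subseteq I$ has
\[
\out(A)\le3u_j(A),\qquad\inl(A)\ge\tfrac12u_{j+12}(A)-O(\theta)|A| .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Psi'=\psi_0$ and $z=ye^{-\ii\Psi}$. On a window of length $\ell_j$ in $I$, the function $\phi-\Psi$ varies by at most $\theta^2$. Hence
\begin{equation}\label{eq:samemod}
\bigl|\,|\Av_{\ell_j}z|-|\Av_{\ell_j}(ye^{-\ii\phi})|\,\bigr|\le\theta^2 .
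\end{equation}
The mean of $|\Av_{\ell_j}z|^2$ on $J$ equals $\mathbb E\,z(t)\overline{z(t')}$, for independent $t,t'$ in a random window of $J$. Sampling estimates it to within $\theta/10$. As $u_j(J)\ge\theta|J|$, this proves (a).

For (b), put $\ell'=\ell_{j+12}$ and $M=\ell'/\ell_j$, and note that $U_j^{0.54}\le U_{j+12}\le U_j^{0.55}$. Given $t$, let $Q$ be the dyadic interval of length $\ell'$ containing it. Let $v(a)$ be the mean of $z$ on the $a$-th of its $M$ windows. Apply Fact~\ref{fact:sft} with accuracy $\theta^2$, replacing each $v(a)$ by an empirical mean that is drawn when first needed. With $\poly(\log M,1/\theta)$ samples each, all $M$ of these means are within $\theta^2$ with probability $1-\theta$. So with probability $1-2\theta$ we get a sparse nonnegative vector $p$ with
\[
|\wh v(b)|^2-O(\theta^2)\le p_b\le|\wh v(b)|^2\qquad(-M/2<b\le M/2).
\]
The source returns $\psi_0(t)+2\pi b/\ell'$ with probability $p_b$. It returns nothing with the remaining probability, or if $\sum p_b>1$. Parseval's identity and \eqref{eq:samemod} give the bound on $\out$.

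Let $\xi_0$ be the value of $\omega-\psi_0$ at the left end of $Q$. On $I$ we have $|(\omega-\psi_0)'|\le2W_j/|I|$, and $W_j\ell'^2/|I|\le\theta^4$. So on $Q$ the function $\phi-\Psi$ is within $\theta^4$ of an affine function of slope $\xi_0$. If $c_Q$ is the mean of $ye^{-\ii\phi}$ on $Q$, then
\[
|c_Q|\le\Bigl|\frac1M\sum_av(a)e^{-\ii\xi_0\ell_ja}\Bigr|+2\theta^2 .
\]
Put $b_0=\xi_0\ell'/(2\pi)$, so that $|b_0|\le\theta^2M$. The $b$-th Fourier coefficient of $a\mapsto e^{\ii\xi_0\ell_ja}$ is $O(1/|b-b_0|)$. By Cauchy--Schwarz,
\[
|c_Q|^2\le2\sum_{|b-b_0|\le1/\theta}|\wh v(b)|^2+O(\theta)\le2\sum_{|b-b_0|\le1/\theta}p_b+O(\theta).
\]
For these $b$, the output is within $7/(\theta\ell')\le14\theta^{-3}U_j^{0.55}/\ell\le\sigma$ of $\omega(t)$. The last step uses $U_j>N^{C_2}$.
\end{proof}

\subsection{Advancing one level}

In the next lemma, the disc must exceed the interval only by a factor $\lambda$ that depends on the ratio $u_j/u_{j+12}$. In particular $\lambda$ can be a constant.

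\begin{lemma}[\textsc{Advance}]\label{lem:advance}
Let $j<j_{\max}$ and $\lambda_0\le\lambda\le N^{C_1}$. Suppose we are given a dyadic interval $I$, a union of pieces $A\subseteq I$ and a curve $\psi_0$ such that
\begin{enumerate}
\item[(i)] $|\psi_0-\omega|\le W_j$ on $D(I,\lambda/2)$;
\item[(ii)] $u_j(A\cap J)\le8u_j(A)\sqrt{|J|/|I|}$ for all dyadic $J\subseteq I$ with $|J|\ge h_0$;
\item[(iii)] $u_{j+12}(A)\ge\lambda^{-0.01}u_j(A)$ and $\nu(A)\ge N^{-C_1}$.
\end{enumerate}
In time $N^{O(1)}$ we can output at most $\lambda$ curves so that, with probability $0.9$, one of them is within $W_{j+1}$ of $\omega$ on $D(I)$.
\end{lemma}
\begin{proof}
Write $U=U_j$, $u=u_j(A)$ and $a=\lambda^{-0.01}$. Use the source of Lemma~\ref{lem:source}, silenced outside $A$. For all dyadic $J\subseteq I$,
\begin{equation}\label{eq:outspread}
\out(J)\le24u\sqrt{|J|/|I|}.
\end{equation}
For $|J|\ge h_0$ this follows from (ii). For shorter $J$ it follows from $\out(J)\le|J|$ and $\sqrt{h_0}\le u$.

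\emph{Fitting on pieces.} Apply Lemma~\ref{lem:local} to every piece $J\subseteq A$, and take the union of $O(\log N)$ runs. This is allowed because $D(J,2\rho)\subseteq D(I)$ and $W_j/\sigma=3U^{0.4}\ge3\rho$. With probability $0.99$, each resulting list $\mathcal L_J$ $w$-covers all but $\theta|J|$ of the inlier mass of $J$, where $w=U^{13/15}/\ell$. By \eqref{eq:tame}, we can fix a power of two $h_1=N^{-O(1)}$, below $h_0$, such that the intervals of length $h_1$ that are not tame for $\mathcal L_J$ fill at most a $\theta$ fraction of $J$.

\emph{Probes.} A probe calls the source at uniform times in $I$ until it gets an output $(t,\xi)$. Let $J$ be the piece containing $t$. The probe returns the dyadic interval $J'\ni t$ of length $h_1$, and the curve $\psi\in\mathcal L_J$ that minimizes $|\psi(t)-\xi|$. It is \emph{correct} if $\xi$ is an inlier, $t$ is $w$-covered, and $J'$ is tame. In that case $|\psi-\omega|\le2(w+2\sigma)\le4w$ on $D(J')$.

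By (iii) and the choice of $\theta$, correct outputs have mass at least $\inl(A)-2\theta\ge u_{j+12}(A)/4\ge au/4$. So a probe takes time $N^{O(1)}$ with overwhelming probability, and is correct with probability at least $a/12$. By \eqref{eq:outspread}, the time of a correct probe is $(96/a)$-spread.

\emph{Stitching.} Draw $n=\lceil100\log(5/h_1)/\log\lambda\rceil$ probes. Run \textsc{Stitch} on them with base $\psi_0$, ratio $\lambda/4$ and widths $4w$ and $W_j$. All probes are correct with probability at least
\[
(a/12)^n\ge\lambda^{-0.02n}\ge N^{-O(1)} .
\]
Given this, Lemma~\ref{lem:spread}(b) shows that with probability $1/2$ their intervals have capacity $\Omega(\lambda^{-0.06})|I|$. This is at least $2(\lambda/4)^{-0.1}|I|$, as $\lambda\ge\lambda_0$. By Lemma~\ref{lem:stitch}, the result then has error at most $60\sqrt n\,U^{0.88}/\ell\le U^{0.9}/\ell$ on $I$. Repeating $N^{O(1)}$ times gives a list that contains such a curve with probability $0.99$. Every curve in the list is within $3W_j$ of $\omega$ on $D(I,\lambda/4)$.

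\emph{Pruning.} Run \textsc{Prune} on this list with width $U^{0.9}/\ell$ and threshold $a\,\wh u(A)/(16|I|)$. It keeps at most $97/a\le\lambda$ curves, and they cover inlier mass at least $au/8$. So for one kept curve $\psi$, the set $E=\{t\in I:|\psi(t)-\omega(t)|\le3U^{0.9}/\ell\}$ has inlier mass $\Omega(a^2u)$. By \eqref{eq:outspread}, $E$ supports an $O(a^{-2})$-spread measure. Hence $\capa E=\Omega(\lambda^{-0.04})|I|$. Lemma~\ref{lem:extend} gives $|\psi-\omega|\le15U^{0.91}/\ell\le W_{j+1}$ on $D(I)$.
\end{proof}

\subsection{Splitting in time}

The next lemma supplies condition (ii). Put $\kappa=1/300$.

\begin{lemma}[\textsc{Split}]\label{lem:split}
Let $A\subseteq I$ be a union of pieces, and let $\lambda$ be a power of two with $|I|/\lambda\ge h_0$. From $\wh u$ we can compute, in time $N^{O(1)}$, a family of dyadic intervals $I'\subseteq I$ with $|I'|\le|I|/\lambda$, and a partition of $A$ into unions of pieces $A_{I'}\subseteq I'$. Each pair $(A_{I'},I')$ satisfies (ii), and
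\begin{equation}\label{eq:split}
\sum_{I'}u_j(A_{I'})^{1/2}|I'|^{1/2-\kappa}\le2\lambda^\kappa\,u_j(A)^{1/2}|I|^{1/2-\kappa}.
\end{equation}
\end{lemma}
\begin{proof}
Start with the $\lambda$ equal parts of $I$, and always assign a point of $A$ to the smallest member of the family containing it. Consider the sum in \eqref{eq:split} with $\wh u$ in place of $u_j$. By Cauchy--Schwarz it starts at no more than $\lambda^\kappa\wh u(A)^{1/2}|I|^{1/2-\kappa}$. While adding a dyadic subinterval of a member, of length at least $h_0$, lowers this sum, add it. This stops within $2/h_0$ steps and gives \eqref{eq:split}.

At the end, suppose a dyadic $J\subsetneq I'$ with $|J|\ge h_0$ holds a fraction $b>0$ of $\wh u(A_{I'})$. Adding $J$ would split only $A_{I'}$, and does not lower the sum. So $\sqrt b\,(|J|/|I'|)^{1/2-\kappa}\ge1-\sqrt{1-b}\ge b/2$. Hence $b\le4\sqrt{|J|/|I'|}$, which gives (ii).
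\end{proof}

\subsection{Proof of Theorem~\ref{thm:freq}}

The state of \textsc{FindCurve} is $(j,A,I,\psi)$, initially $(0,[0,1],[0,1],0)$. While $j<j_{\max}$ it takes the following step.
\begin{enumerate}
\item Choose $\lambda=2^i$ with probability $2^{-i}$, for $i\ge1$. Compute $\wh u$ and run \textsc{Split}.
\item Choose $i'\ge1$ with probability $2^{-i'}$, and a uniform dyadic $I'\subset I$ of length $2^{-i'}|I|$. Replace $(A,I)$ by $(A_{I'},I')$.
\item With probability $1/2$, run \textsc{Advance}, replace $\psi$ by a uniform curve from its output, and increase $j$ by one.
\end{enumerate}
It outputs $\psi$ when $j=j_{\max}$, or earlier if an instruction cannot be carried out.

Define
\[
\cost_j(A,I)=\Bigl(u_j(A)^{1/2}\,|I|^{1/2-\kappa}\prod_{i=0}^{12}u_{j+i}(A)\Bigr)^{1/14}.
\]
Call a state \emph{good} if $|\psi-\omega|\le W_j$ on $D(I)$ and
\begin{equation}\label{eq:good}
\frac{\nu(A)}{\cost_j(A,I)}\ge\frac{C_0^{-j}}{2N}.
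\end{equation}
The initial state is good. By \eqref{eq:mono}, the left side of \eqref{eq:good} is at most $\nu(A)^{\kappa/14}$. Since $j=O(\log N)$, we can choose $C_1$ so that every good state has
\begin{equation}\label{eq:large}
|I|\ge|I\cap S|\ge\nu(A)\ge N^{-C_1}.
\end{equation}
It is therefore enough to reach a good state with $j=j_{\max}$.

Consider a good state with $j<j_{\max}$, and let $\alpha=u_{j+12}(A)/u_j(A)$. Let $\lambda$ be the least power of two with $\lambda^\kappa\ge C_0/\alpha$. Then $\lambda\ge\lambda_0$. Also $|I|/\lambda\ge h_0$, because $\alpha\ge N^{-C_1}/2$. Call a part $A_{I'}$ \emph{rich} if $u_{j+12}(A_{I'})\ge\lambda^{-0.01}u_j(A_{I'})$, and \emph{poor} otherwise.

The poor parts have total $u_{j+12}$-mass at most $(\lambda^{-3\kappa}/\alpha)\,u_{j+12}(A)$. H\"older's inequality with fourteen equal exponents, together with \eqref{eq:split}, gives
\[
\sum_{\text{poor}}\cost_j(A_{I'},I')\le\bigl(2\lambda^{-2\kappa}/\alpha\bigr)^{1/14}\cost_j(A,I)\le\tfrac12\cost_j(A,I).
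\]
Apply the same inequality to $\cost_{j+1}$. Use $u_{j+1}\le u_j$ in the first factor and $u_{j+13}(A)\le\alpha u_j(A)$ in the last. This gives
\[
\sum_{\text{rich}}\cost_{j+1}(A_{I'},I')\le(2\lambda^\kappa\alpha)^{1/14}\cost_j(A,I)\le\tfrac12C_0\cost_j(A,I).
\]
If the poor parts carry half of $\nu(A)$, one of them satisfies \eqref{eq:good} at level $j$. Moving to it and skipping \textsc{Advance} gives a good state. Otherwise some rich part satisfies \eqref{eq:good} at level $j+1$. It then satisfies \eqref{eq:large}, so $\lambda\le N^{C_1}$. Since $D(I',\lambda/2)\subseteq D(I)$, Lemma~\ref{lem:advance} applies, and the right choice of curve gives a good state.

In both cases put $\chi=|I'|/|I|\le1/\lambda\le1/2$. We choose this $\lambda$ with probability at least $\chi$, and this $I'$ with probability $\chi^2$. The coin, the choice of curve and the success of the subroutines each contribute a factor at least $\chi$. So we reach a good state on $I'$ with probability at least $\chi^6$. By induction on $|I|$, from any good state we finish in a good state with probability at least $(N^{-C_1}/|I|)^6$. At the start this is $N^{-6C_1}$. There are $O(\log N)$ steps, each taking time $N^{O(1)}$. \qed

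\subsection{Polynomial fitting with outliers}

\begin{proof}[Proof of Theorem~\ref{thm:fit}]
Markov's inequality for polynomials gives $|P'|\le2r^2F$. Take a large $N=\poly(r,\log F,1/\eps)$, and the largest allowed $\ell$. Repeatedly draw $\lambda$ as the difference of two independent uniform numbers in $[0,1]$, run \textsc{FindCurve} on $y=e^{\ii\lambda f}$, and store $\psi/\lambda$.

Call a dyadic interval of length $\ell$ \emph{open} if at least an $\eps/3$ fraction of it lies in $S_0$, and no stored curve is within $H=N^{C_*+1}/\ell$ of $P'$ on it. Let $S$ be the union of the open intervals, and suppose $|S|\ge\eps/3$. The quantity $\mathbb E\cos(\lambda v)$ is nonnegative for all $v$, and at least $1/2$ for $|v|\le1$. So $\mathbb E\int_S\cos\lambda(f-P)\ge\eps^2/18$. With probability at least $1/N$, this integral is at least $\eps^2/36$ and $|\lambda|\ge1/N$. Then Theorem~\ref{thm:freq} applies with $\phi=\lambda P$, and $|S|$ drops by $N^{-C_*}$ with probability $N^{-C_*}$. After $N^{O(1)}$ runs, $|S|<\eps/3$ with probability $0.99$.

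Now draw $N^{O(1)}$ uniform times $t_0$, and list $f(t_0)+\int_{t_0}^t\psi$ for each of them and each stored curve $\psi$. Cut $[0,1]$ into dyadic intervals of the largest length below $1/H$. With probability $0.99$, each one in which $S_0$ has density at least $\eps/3$ receives a $t_0\in S_0$. So for all $t\in S_0$ outside a set of measure $\eps$, some listed polynomial has error at most $1+H|t-t_0|\le2$.
\end{proof}

\section{Bounding Signals with Nearly Parallel Frequencies}\label{sec:growth}

In this section functions live on $[-\frac12,\frac12]$ with variable $s$, and norms and integrals refer to that interval. Fix an integer $L\ge2$. A family of real polynomial phases is \emph{$\eta$-parallel} if, for any two of them, the difference $\Delta$ of their derivatives satisfies
\[
|\Delta(s)-\Delta(0)|\le1+\eta|\Delta(0)|\qquad\text{for all complex }|s|\le1 .
\]
An \emph{amplitude} is a polynomial bounded by $1$ on $|s|\le1$.

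\begin{lemma}\label{lem:window}
For $0<\gamma<1$ there is a window $H:\mathbb R\to[0,1]$ with $\int(1-H)\le2\gamma$ and the following property. If $p_1,p_2$ are amplitudes, $\phi_1,\phi_2$ are $\frac14$-parallel, and $|\phi_1'(0)-\phi_2'(0)|\ge G(\gamma):=16L^{3/2}/\gamma$, then
\[
\Bigl|\int Hp_1\overline{p_2}\,e^{\ii(\phi_1-\phi_2)}\Bigr|\le e^{-L}.
\]
\end{lemma}
\begin{proof}
Convolve the indicator of $[-\frac{1-\gamma}2,\frac{1-\gamma}2]$ with a Gaussian density of standard deviation $b=\gamma/(4\sqrt L)$. The result $H$ has total mass $1-\gamma$, of which at most $\gamma$ is outside the interval. It is entire, with $|H(s+\ii v)|\le2H(s)$ for $|v|\le b$, and $H(\pm\frac12)\le e^{-2L}$.

We may assume $\Delta(0)>0$. Then $\operatorname{Re}\Delta\ge G(\gamma)/2$ on the unit disc, so $|e^{\ii(\phi_1-\phi_2)}|\le e^{-vG(\gamma)/2}$ at height $v\in[0,b]$. Move the contour to the other three sides of the rectangle of height $b$. Each side contributes at most $2e^{-2L}$.
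\end{proof}

The next lemma rewrites a signal so that it has no large cancellations.

\begin{lemma}\label{lem:parallel}
There is an increasing function $K(n)=(nL)^{O(1)}$ with the following property. Let $f=\sum_{j\le n}p_je^{\ii\phi_j}$, with amplitudes $p_j$ and $(1/K)$-parallel phases, where $K=K(n)$. There are polynomials $P_j$ of degree at most $K$ with
\[
\Bigl\|f-\sum_jP_je^{\ii\phi_j}\Bigr\|_\infty\le Ke^{-L/2},\qquad\sum_j\|P_j\|_\infty\le K\bigl(\|f\|+e^{-L/2}\bigr).
\]
In particular $\|f\|_\infty\le2K(\|f\|+e^{-L/2})$.
\end{lemma}
\begin{proof}
Let $K_0$ be the bound of Fact~\ref{fact:ckps} for $3nL$ tones. Take the window with $\gamma=1/(4K_0)$, write $G=G(\gamma)$, and assume $K\ge nG$. Sort the numbers $\phi_j'(0)$ and cut at every gap of size at least $G$. This writes $f$ as a sum of clusters $f_c$. By Lemma~\ref{lem:window},
\begin{equation}\label{eq:clusters}
\sum_c\int H|f_c|^2\le\|f\|^2+n^2e^{-L}.
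\end{equation}

Fix a cluster and one of its phases $\phi$. For each member put $\xi_j=\phi_j'(0)-\phi'(0)$, so that $|\xi_j|\le nG$. Then $p_je^{\ii(\phi_j-\phi)}=e^{\ii\xi_js}B_j(s)$, where $B_j$ is analytic and $|B_j|\le e^2$ on the unit disc. Truncate each $B_j$ at degree $2L$. This approximates $f_ce^{-\ii\phi}$, to within $8ne^{-L}$, by a function $q$ covered by Fact~\ref{fact:ckps}. Thus
\[
\int H|q|^2\ge\|q\|^2-2\gamma\|q\|_\infty^2\ge\|q\|_\infty^2/(2K_0).
\]
With \eqref{eq:clusters}, this gives $\|f_c\|_\infty\le O(\sqrt{K_0})(\|f\|+ne^{-L/2})$.

Finally, $f_ce^{-\ii\phi}$ is bounded by $ne^{nG+2}$ on the unit disc. Its Taylor polynomial of degree $\lceil2(nG+L)\rceil$ has error at most $8ne^{-L}$ on the interval. Assign this polynomial to $\phi$, and zero to the other phases of the cluster.
\end{proof}

\section{Signal Recovery}\label{sec:signal}

\subsection{The algorithm}

Let $\Lambda$ be $\lceil k+r+\log F+\log(1/\delta)+1/\eps\rceil$ plus a large absolute constant, and set $L=\Lambda^2$. We write $\zeta$ for any quantity of size $e^{-\Omega(\Lambda^2)}$. Choose the following parameters in order. Each of them and its reciprocal is at most $\Lambda^{O(1)}$.
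\begin{itemize}
\item $K=K(k)$ and $\tau=\eps/(100K)$. Let $b$ be the largest power of two with $4K\sqrt b\le\tau$.
\item $N=\lceil192k/(\eps\tau^4)\rceil$ and $R=\lceil4kN^{2C_*}/\eps\rceil$.
\item $\gamma=1/(64K^2)$ and $B=\lceil\max(G(\gamma),N^{C_*}/b)\rceil$.
\item $K'=K\bigl(R(2RB+1)(2L+1)\bigr)$ and $\eta=1/\max(K',2RB)$.
\item $h$ is the largest power of two below $\min\bigl(N^{-C_*},\,\eps\eta/(15r^2(k+R)^2)\bigr)$, and $\ell=bh$.
\end{itemize}
A \emph{cell} is a dyadic interval of length $h$. On a cell we use the local variable $s\in[-\frac12,\frac12]$ and the normalized norms of Section~\ref{sec:growth}. Derivatives of phases are then taken in $s$.

The algorithm has $R$ rounds. At the start of round $i$ it knows phases $\Psi_1,\dots,\Psi_{i-1}$. Its \emph{dictionary} on each cell consists of the functions
\[
s^ae^{\ii(\Psi_l+\xi s)},\qquad l<i,\quad0\le a\le2L,\quad\xi\in\mathbb Z,\quad|\xi|\le iB .
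\]
Write $f_c$ for the combination with coefficient vector $c$, and put $\mu=e^{-5\Lambda}$. Round $i$ has three steps, of which the first two use $\Lambda^{O(1)}$ fresh uniform samples per cell.
\begin{enumerate}
\item On each cell, minimize the empirical mean of $|x-f_c|^2$ plus $\mu^2|c|^2$. Let $\wt x_i$ be the resulting fit, and let $\wt\varrho=x-\wt x_i$.
\item On each cell, use an empirical quantile to find $v$ with $\Pr_s[|\wt\varrho|>v]\le\tau^2/4$ and $\Pr_s[|\wt\varrho|\ge v]\ge\tau^2/16$. Set $y=\wt\varrho/v$ where $0<|\wt\varrho|\le v$, and $y=0$ elsewhere.
\item Run \textsc{FindCurve} on $y$ with parameters $N$ and $\ell$. Let $\Psi_i$ be an antiderivative in $t$ of its output.
\end{enumerate}
The final output is $\wt x_i$ for a uniformly random $i\in\{1,\dots,R\}$.

\subsection{Regression on one cell}

Call a cell \emph{regular} in round $i$ if, for any two of $\phi_1,\dots,\phi_k,\Psi_1,\dots,\Psi_{i-1}$, the difference $\Delta$ of their derivatives has $|\Delta(s)-\Delta(0)|\le\eta|\Delta(0)|$ on the unit disc. By Lemma~\ref{lem:flat} and the choice of $h$, all but an $\eps/3$ fraction of the cells are regular. On a regular cell, the true phases and the dictionary phases together are $\eta$-parallel, because $2\eta RB\le1$.

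Let $c^\circ$ minimize $\|x-f_c\|^2+\mu^2|c|^2$, and let $\varrho=x-f_{c^\circ}$. The following is the usual analysis of least squares from random samples, as in~\cite{CDL13}.

\begin{claim}\label{cla:regress}
On a regular cell, $m$ samples give $\|\wt x_i-f_{c^\circ}\|\le\tau\|\varrho\|$ except with probability $O(K'^4/(m\tau^2))$.
\end{claim}
\begin{proof}
Use coordinates that are orthonormal for the norm $(\|f_c\|^2+\mu^2|c|^2)^{1/2}$. By Lemma~\ref{lem:parallel}, evaluation at any point has norm at most $4K'$. So the empirical quadratic form differs from the identity by $O(K'^4/m)$ in expected squared Frobenius norm. The empirical gradient at $c^\circ$ has mean zero and expected squared norm $O(K'^2\|\varrho\|^2/m)$. Apply Markov's inequality to both.
\end{proof}

Call a round \emph{clean} if the conclusion of Claim~\ref{cla:regress} holds on all regular cells and all quantiles in step 2 are correct. With $\Lambda^{O(1)}$ samples, each round is clean with probability $1-\eps/4$.

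\subsection{A poor fit exposes a new component}

For a cell and a component $j$, put $d_j=\min_{l<i}|\phi_j'(0)-\Psi_l'(0)|$. Say that $j$ is \emph{captured} on the cell in round $i$ if $d_j\le iB$. A captured component stays captured. The cell is \emph{settled} if no $j$ has $iB<d_j\le(i+1)B$. It is \emph{accurate} if $\|\wt x_i-x^*\|\le(1+\eps)\|g\|+\delta$ on it.

\begin{lemma}\label{lem:expose}
In a clean round, suppose a cell is regular and settled but not accurate. Then some uncaptured component $j$ has $\|\Av_\ell(ye^{-\ii\phi_j})\|_1\ge\tau^2/8$ on that cell.
\end{lemma}
\begin{proof}
\emph{Captured components lie in the dictionary.} If $j$ is captured, there is a dictionary phase whose derivative is within $1$ of $\phi_j'$ on the unit disc. So $a_je^{\ii(\phi_j-\Psi_l-\xi s)}$ is bounded by $e\,6^r$ there. Truncate its Taylor series at degree $2L$. With $x_U$ the sum of the uncaptured components, we get
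\[
x^*=x_U+f_{c^*},\qquad|c^*|\le e\,k\,6^r\le e^{2\Lambda},
\]
up to a uniform error $\zeta$. We move this error into $g$, which changes all norms by at most $\zeta$. Let $E=x^*-f_{c^\circ}=x_U+f_{c^*-c^\circ}$.

\emph{Uncaptured components show up in the error.} The cell is settled, so each uncaptured frequency is at least $B\ge G(\gamma)$ away from each dictionary frequency at $s=0$. Also $|c^\circ|\le\|x\|/\mu\le(k+\|g\|)/\mu$. Lemma~\ref{lem:window} therefore gives $|\langle Hx_U,f_{c^*-c^\circ}\rangle|\le\zeta(1+\|g\|)$. By Lemma~\ref{lem:parallel},
\[
\tfrac34\|x_U\|^2-\zeta\le\|x_U\|^2-2\gamma\|x_U\|_\infty^2\le\int H|x_U|^2\le\|x_U\|\|E\|+\zeta(1+\|g\|).
\]
It follows that
\begin{equation}\label{eq:xu}
\|x_U\|^2\le2\|E\|^2+\zeta(1+\|g\|^2).
\end{equation}

\emph{One of them correlates with the residual.} Optimality of $c^\circ$ gives
\[
\operatorname{Re}\langle\varrho,f_{c^*-c^\circ}\rangle=\mu^2\operatorname{Re}\langle c^\circ,c^*-c^\circ\rangle\le\mu^2|c^*|^2/4 .
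\]
Since $g=\varrho-E$, we obtain
\begin{equation}\label{eq:err}
\|E\|^2\le\|g\|^2-\|\varrho\|^2+2|\langle\varrho,x_U\rangle|+e^{-6\Lambda}.
\end{equation}
Suppose that $\|\Av_\ell(\varrho e^{-\ii\phi_j})\|_1\le3\tau\|\varrho\|$ for every uncaptured $j$. Expand $x_U$ by Lemma~\ref{lem:parallel}. A polynomial $P_j$ of degree at most $K$ has total variation at most $4K\|P_j\|_\infty$. Hence $\|P_j-\Av_\ell P_j\|\le4K\sqrt b\,\|P_j\|_\infty\le\tau\|P_j\|_\infty$, and
\[
|\langle\varrho,x_U\rangle|\le\|\varrho\|\Bigl(4\tau\sum_j\|P_j\|_\infty+\zeta\Bigr)\le\|\varrho\|\Bigl(\frac\eps{25}\|x_U\|+\zeta\Bigr).
\]
Now \eqref{eq:err} gives $\|E\|^2\le\|g\|^2+(\frac\eps{25}\|x_U\|+\zeta)^2+e^{-6\Lambda}$. With \eqref{eq:xu}, this yields $\|E\|\le(1+\eps/20)\|g\|+2e^{-3\Lambda}$. The round is clean, so $\|\wt x_i-x^*\|\le\|E\|+\tau(\|g\|+\|E\|)$. The cell is then accurate, a contradiction.

So some uncaptured $j$ has $\|\Av_\ell(\varrho e^{-\ii\phi_j})\|_1>3\tau\|\varrho\|$. Since $\|\wt\varrho-\varrho\|\le\tau\|\varrho\|$, also $\|\Av_\ell(\wt\varrho e^{-\ii\phi_j})\|_1>\tau\|\wt\varrho\|$. The part of $\wt\varrho$ removed in step 2 has $L^1$ norm at most $\tau\|\wt\varrho\|/2$, by Cauchy--Schwarz. Finally $v\le4\|\wt\varrho\|/\tau$, by Markov's inequality. The lemma follows.
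\end{proof}

\subsection{Main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Z_i\in[0,k]$ be the number of components captured in round $i$, averaged over the cells. It never decreases. Call round $i$ \emph{bad} if it is clean and more than an $\eps$ fraction of the cells are not accurate. This is determined before step 3. We claim that a bad round increases $Z$ by at least $N^{-2C_*}$ in conditional expectation.

If an $\eps/3$ fraction of the cells are not settled, then $Z_{i+1}\ge Z_i+\eps/3$. Otherwise Lemma~\ref{lem:expose} applies to an $\eps/3$ fraction of the cells. One component $j$ serves for cells whose union $S$ has measure at least $\eps/(3k)$. Then
\[
\int_S|\Av_\ell(ye^{-\ii\phi_j})|^2\,\mathrm dt\ge\frac\eps{3k}\cdot\frac{\tau^4}{64}\ge\frac1N .
\]
With probability $N^{-C_*}$, Theorem~\ref{thm:freq} gives an interval $I$, which is a union of cells because $|I|\ge h$. On these cells $|\phi_j'(0)-\Psi_i'(0)|\le hN^{C_*}/\ell\le B$. So $j$ becomes captured on $I\cap S$, and $Z_{i+1}\ge Z_i+N^{-C_*}$. This proves the claim.

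The expected number of bad rounds is therefore at most $kN^{2C_*}\le\eps R/4$. A random round is clean and not bad with probability at least $1-\eps/2$. Let $\mathcal G$ be the union of its accurate cells. Minkowski's inequality over these cells gives the stated bound. Each query to $y$ costs one sample of $x$ and one evaluation of $\wt x_i$, so the total time is $\Lambda^{O(1)}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:analytic}]
Truncate the Chebyshev series of each $a_j$ and $\phi_j'$ at degree $O(r\log(krF/\delta))$. This changes $x^*$ by at most $\delta/10$ and at most doubles the bounds $1$ and $F$. Treat the change as noise, rescale, and apply Theorem~\ref{thm:main} with precision $\delta/10$.

For the second claim, run the algorithm with $\eps^2/4$ in place of $\eps$, and project each value of $\wt x$ onto the disc of radius $V$. This does not increase the error on $\mathcal G$, and leaves error at most $2V$ at every other point.
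\end{proof}

\section{The Exceptional Set Is Necessary}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $w=r^{-1/4}$ and $Q(t)=(1-t^2)^{\lfloor r/2\rfloor}$. Then $0\le Q(t)\le e^{-\sqrt r/3}$ for $w\le|t|\le1$. Choose a uniform $t_0\in[0,1]$ and a uniform sign, and set
\[
x^*(t)=\pm\prod_{a=0}^{m-1}\frac{1-e^{\pi\ii Q((t-t_0)/w^a)}}2 .
\]
Expanding the product shows that $x^*$ is a $(2^m,r,F)$-signal with $\log F=O(mr\log r)$.

Every factor has modulus at most $1$. If $|t-t_0|\ge w^m$, some $a$ has $w\le|t-t_0|/w^a\le1$, and so $|x^*(t)|\le2e^{-\sqrt r/3}$. If $|t-t_0|\le w^m/r$, every factor has modulus at least $1-1/(2r)$, and so $|x^*(t)|\ge1/2$. Hence $\|x^*\|\ge e^{-O(m\log r)}$.

Let $g=-x^*$ where $|t-t_0|\ge w^m$, and $g=0$ elsewhere. The permitted error is at most $3e^{-\sqrt r/12}$. This is less than $\|x^*\|$ for large $r$, so no output is correct for both signs. An algorithm taking $q$ samples sees only zeros with probability at least $1-2qw^m$, independently of the sign. It fails with at least half of that probability. Therefore $q\ge w^{-m}/6=k^{(\log_2r)/4}/6$.
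\end{proof}

\end{document}
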